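# On the field of definition of reduced linear differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a linear differential operator of order $n$ over a differential field $k$ of characteristic zero with algebraically closed constants. Bobieński and Gavrilov found the operator of least order, with coefficients algebraic over $k$, which annihilates a given solution. We determine how large an extension of $k$ this reduction requires. A solution whose minimal annihilator is absolutely irreducible of order $d$ is a sum of such solutions with annihilators defined over extensions of degree at most $\mu(\lfloor n/d\rfloor)$. This bound is optimal, and
$$\mu(n)=2^m(2+1)(2^2+1)\cdots(2^m+1),\qquad m=\lfloor\log_2 n\rfloor,$$
for every $n\ge128$, but not for $n=127$. For $d=1$ we obtain the optimal form of Singer's bound for Liouvillian solutions. We also prove a conjecture of Gavrilov on Abelian integrals of Lotka–Volterra type.

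## 1. Introduction

Consider a linear differential equation
$$y^{(n)}+a_1y^{(n-1)}+\dots+a_ny=0 \tag{1}$$
with coefficients in $k=\mathbb C(t)$, or in any differential field as in the abstract. A solution $y_0$ may satisfy an equation of lower order
$$y^{(d)}+b_1y^{(d-1)}+\dots+b_dy=0, \tag{2}$$
where the $b_j$ are algebraic over $k$. Two numbers measure such a reduction:

- the order $d$;
- the degree of the extension $k(b_1,\dots,b_d)$ of $k$.

The main theorem of Bobieński and Gavrilov [BG] computes the first number. It places the $b_j$ in the fixed field of the identity component of the Galois group. The degree of that field is not bounded in terms of $n$, and neither is the second number (section 3.1).

Our first result, Theorem 1, shows that this unboundedness disappears when $y_0$ is split into suitable summands, and identifies the best possible bound. Theorem 2, the principal result, evaluates that bound.

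For $d=1$ the problem goes back to Singer [Si]. He proved that if (1) has a nonzero Liouvillian solution, then it has a solution $z$ with $z'/z$ algebraic of degree at most some $I(n)$. His proof uses Jordan's theorem, whose optimal constant is $(n+1)!$ for $n\ge71$ by Collins [Col]. Ulmer [Ul] improved Singer's estimate. Sharp bounds were found by Kovacic [Kov] for $n=2$, by Singer and Ulmer [SU] for $n=3$, and by Cormier [Cor] for $n=4,5$. For general $d$, factorization over the algebraic closure is studied in [CW, CPW].

Singer's bound is also studied in Llorente's thesis [Ll]. We have not been able to compare our estimates with it in detail, and we claim no priority for statements about small orders or about the rate of growth alone. We know of no earlier determination of the optimal bound for infinitely many $n$.

We find the optimal bound for all $n\ge128$. Its logarithm to base $2$ is $\frac12(\log_2n)^2+O(\log n)$. For $n=128$ it is $81\,284\,860\,800$, while $129!>10^{217}$. For $6\le n\le127$ we obtain only upper and lower estimates.

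Section 3 constructs the extremal examples. Section 4 proves the upper bound, using the classification of finite simple groups and the Atlas [At]. In section 5 we turn to the polynomial $(xy)^p(1-x-y)$. Gavrilov [Gav] showed that the reduction to order two announced for it in [BG] fails when $p=2$, and conjectured that its monodromy group is Zariski dense in $Sp(2p,\mathbb C)$ for every $p$. We prove this conjecture.

## 2. Statement of the result

Let $k$ have characteristic zero and algebraically closed field of constants $C$, and let $k^a$ be its algebraic closure. Let $L$ be a monic operator of order $n$ over $k$. Denote by $S$ its solution space in a Picard–Vessiot extension, by $G$ its Galois group, and by $G^0$ the identity component of $G$.

**Definition 1.** For $0\ne y\in S$, the *minimal annihilator* $L_y$ is the monic operator of least order over $k^a$ with $L_y(y)=0$. Its *field of definition* $k_y$ is generated over $k$ by its coefficients.

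By [BG, Theorem 1], the solution space of $L_y$ is $V_y=\operatorname{Span}(G^0y)$. An element $g\in G$ takes $L_y$ to the monic operator with solution space $g(V_y)$. The Galois correspondence therefore gives
$$[k_y:k]=\#\{g(V_y):g\in G\}. \tag{3}$$
Monic right factors of $L_y$ over $k^a$ correspond to $G^0$-submodules of $V_y$. Thus $L_y$ is irreducible, or completely reducible, over $k^a$ exactly when the $G^0$-module $V_y$ is.

Our question is the following.

*How large an extension of $k$ is needed to reduce $L$ to irreducible operators?*

**Definition 2.** For a finite group $\Gamma$ acting projectively on a vector space $W$, let $\mu(\Gamma)$ be the length of its shortest orbit in $\mathbb P(W)$. Let $\mu(n)$ be the maximum of $\mu(\Gamma)$ over all such actions with $\dim W\le n$.

These numbers are the same over $C$ and over $\mathbb C$, because representations of finite groups are defined over $\overline{\mathbb Q}$.

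**Theorem 1.** *Let $y_0\ne0$ be a solution of $L$. Irreducibility of annihilators is understood over $k^a$.*

*(a) If $d$ is the order of an irreducible right factor of $L_{y_0}$, then $L$ has a solution $z\neq0$ with $L_z$ irreducible of order $d$ and*
$$[k_z:k]\le\mu(\lfloor n/d\rfloor).$$

*(b) If $L_{y_0}$ is completely reducible, then $y_0=z_1+\dots+z_s$, where the $z_i$ are solutions as in (a), for orders $d_i$ with $\sum d_i\le n$. This applies to every solution when $L$ is irreducible, or completely reducible, over $k$.*

*(c) The bound is optimal for all $1\le d\le n$. There is a Fuchsian operator of order $n$ over $\mathbb C(t)$ which has a solution with irreducible minimal annihilator of order $d$, and for which $[k_z:k]\ge\mu(\lfloor n/d\rfloor)$ whenever $L_z$ has order at most $d$.*

Put
$$s_m=2^m\prod_{i=1}^m(2^i+1).$$
Thus $s_m=2(2^m+1)s_{m-1}$, $s_6=315\,057\,600$ and $s_7=81\,284\,860\,800$.

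**Theorem 2.** *Let $m=\lfloor\log_2n\rfloor$. Then*
$$\mu(n)=s_m\qquad\text{for all } n\ge128 .$$
*For $n<128$ one has $s_m\le\mu(n)\le n^5$, and $\mu(n)>s_m$ for $121\le n\le127$.*

An operator with a nonzero Liouvillian solution has a right factor of order one over $k^a$ [Si]. Taking $d=1$ gives the following.

**Corollary 1.** *If $L$ has order $n\ge128$ and a nonzero Liouvillian solution, then it has a solution $z$ with $z'/z$ algebraic over $k$ of degree at most $s_{\lfloor\log_2n\rfloor}$. For no such $n$ can this number be lowered.*

Theorem 2 is proved in sections 3 and 4, independently of Theorem 1. We first prove Theorem 1, using the tensor decomposition which underlies [CW, CPW].

**Lemma 1.** $r\,\mu(a)\le\mu(ra)$.

*Proof.* Let a finite group $F\subset GL(M)$ realize $\mu(a)$. We may assume that it contains $N\ge r\mu(a)$ scalars. Let $F\wr\mathfrak S_r$ act on $M^r$. A line with one nonzero component has at least $r\mu(a)$ images. Any other line has at least $N$. ∎

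*Proof of Theorem 1.* Let $U\subset V_{y_0}$ be an irreducible $G^0$-module of dimension $d$. The sum of all submodules of $S$ isomorphic to $U$ is
$$S_U=U\otimes M,\qquad M=\operatorname{Hom}_{G^0}(U,S).$$
Its irreducible submodules are the spaces $U\otimes\ell$, where $\ell\in\mathbb P(M)$. Let $G_U$ be the stabilizer of $S_U$ in $G$, and let $r$ be its index. The $r$ images of $S_U$ form a direct sum, so $rd\dim M\le n$.

By Schur's lemma, $G_U$ acts on $S_U$ by tensor products. Hence the finite group $G_U/G^0$ acts projectively on $M$. Each irreducible summand of $M$ is spanned by an orbit of at most $\mu(\dim M)$ lines. We can therefore write $S_U=\bigoplus V_i$ with $V_i\cong U$, where each $V_i$ has at most
$$r\mu(\dim M)\le\mu(\lfloor n/d\rfloor)$$
images under $G$. For $0\ne z\in V_i$ we have $V_z=V_i$, so (3) proves (a).

If $V_{y_0}$ is completely reducible, then $y_0$ lies in the direct sum of the corresponding spaces $S_U$. Its nonzero components in the $V_i$ give (b). The last assertion of (b) is Clifford's theorem.

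For (c), let a finite group $F\subset GL(M)$ realize $\mu(\lfloor n/d\rfloor)$. Put $S_1=\mathbb C^d\otimes M$ and $S=S_1\oplus S_2$, with $\dim S=n$. Let $G$ consist of all automorphisms of $S$ which preserve $S_1$ and act on it by elements of $GL_d\otimes F$. By [TT], $G\subset GL(S)$ is the Galois group of a Fuchsian operator of order $n$.

A $G^0$-submodule not contained in $S_1$ properly contains $S_1$. So the nonzero submodules of dimension at most $d$ are exactly the spaces $\mathbb C^d\otimes\ell$. Now apply (3). ∎

## 3. Examples of groups with long orbits

### 3.1. Toy example

Let $N$ be odd. The function $y_0=t^{1/N}+t^{-1/N}$ solves $t^2y''+ty'-N^{-2}y=0$. Its minimal annihilator has order one, and
$$Nt\,\frac{y_0'}{y_0}=\frac{t^{2/N}-1}{t^{2/N}+1}.$$
Thus $[k_{y_0}:k]=N$, while both summands of $y_0$ have minimal annihilators over $k$. The passage to summands in Theorem 1 is therefore necessary.

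### 3.2. The Clifford case

Let $W_m=(\mathbb C^2)^{\otimes m}$. Let $\mathcal P_m$ be generated by the scalar $i$ and by the Pauli matrices $X_j,Z_j$ acting on the factors. Its normalizer $\mathcal C_m$ is the Clifford group. It has finite image in $PGL(W_m)$ and induces the full symplectic group on $\mathcal P_m/\langle i\rangle=\mathbb F_2^{2m}$ [NRS].

The number $s_m$ is the known number of stabilizer states [AG], which form one orbit of $\mathcal C_m$. We need to know that no orbit is shorter.

**Proposition 1.** *Every orbit $O$ of $\mathcal C_m$ in $\mathbb P(W_m)$ has at least $s_m$ points.*

*Proof.* For $m=1$ the group is octahedral, and the claim is clear. We use induction on $m\geq2$.

Write $W_m=W_{m-1}\oplus W_{m-1}$, the sum of the eigenspaces of $Z_1$. Then $\mathcal C_m$ contains

- the interchange $X_1$ of the two summands;
- $\operatorname{diag}(g,g)$ for $g\in\mathcal C_{m-1}$;
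- $\operatorname{diag}(1,P)$ for $P\in\mathcal P_{m-1}$.

The stabilizer in $\mathcal P_{m-1}$ of a vector $w\ne0$ embeds in $\mathbb F_2^{2m-2}$ as an isotropic subspace $\Lambda(w)$, which is constant along the $\mathcal P_{m-1}$-orbit of $w$. That orbit has $2^{m+1}$ vectors if $\Lambda(w)$ is Lagrangian, and at least $2^{m+2}$ otherwise.

Call a line $[u:w]$ *mixed* if $u\ne0$ and $w\ne0$. The orbit $O$ contains a mixed line. Otherwise $Z_1$ and its conjugate $X_1$ would fix every line of $O$, although they have no common eigenvector. Choose a mixed line $[u:w]\in O$ and put
$$\Phi=\{w'\neq0:[u:w']\in O\}.$$
This set is $\mathcal P_{m-1}$-invariant. By induction $[u]$ has at least $s_{m-1}$ images. Hence $O$ contains at least $s_{m-1}\#\Phi\ge2^{m+1}s_{m-1}$ mixed lines.

If $O$ also contains a line which is not mixed, then it contains at least $s_{m-1}$ lines in each summand. In this case $\#O\ge(2^{m+1}+2)s_{m-1}=s_m$.

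Suppose that all lines of $O$ are mixed. By transitivity of the symplectic group, none is fixed by a nonscalar element of $\mathcal P_m$. It suffices to show that $\#\Phi\ge2^{m+2}$, possibly after interchanging $u$ and $w$. We may therefore assume that $\Lambda(u)$ and $\Lambda(w)$ are both Lagrangian.

They are distinct. Otherwise some nonscalar $P$ would satisfy $Pu=u$ and $Pw=\pm w$, and $1\otimes P$ or $Z\otimes P$ would fix $[u:w]$.

Choose an involution $P$ with $Pu=u$ whose class is not in $\Lambda(w)$. The element $g=(1+iP)/(1+i)$ of $\mathcal C_{m-1}$ fixes $u$. It induces the transvection along $P$, which moves $\Lambda(w)$. So $w$ and $gw$ lie in different $\mathcal P_{m-1}$-orbits in $\Phi$, and $\#\Phi\ge2^{m+2}$. ∎

### 3.3. The special symplectic case

The group $Sp_{2l}(3)$ acts on the space $R_l$ of functions on $\mathbb F_3^l$ by the Weil representation [Ge]. The subspace $R_l^-$ of odd functions has dimension $(3^l-1)/2$. It is irreducible even under the stabilizer of a Lagrangian. Indeed, the unipotent radical of that stabilizer has distinct weights on $R_l^-$, and the Levi factor permutes them transitively.

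**Proposition 2.** *Every orbit $O$ of $Sp_{2l}(3)$ in $\mathbb P(R_l^-)$ has at least $3^{(l-1)(l+4)/2}$ points.*

*Proof.* The case $l=1$ is trivial. For $l\geq2$, restricting functions to $x_1=0$ and to $x_1=1$ gives $R_l^-=R_{l-1}^-\oplus R_{l-1}$.

The stabilizer of a nonzero vector of $\mathbb F_3^{2l}$ is $H\rtimes Sp_{2l-2}(3)$, where $H$ is the Heisenberg group of order $3^{2l-1}$. The second factor acts on both summands by the Weil representation. The group $H$ acts trivially on the first summand and by the Schrödinger representation on the second.

The centre of $H$ is generated by a transvection. Transvections generate $Sp_{2l}(3)$, so this one cannot fix every line of $O$. Hence $O$ contains a mixed line $[u:w]$. As before, the stabilizer of $w$ in $H$ defines an isotropic subspace $\Lambda(w)\subset\mathbb F_3^{2l-2}$.

If $\Lambda(w)$ is not Lagrangian, the $H$-orbit of $w$ has at least $3^{l+1}$ vectors. Induction applied to $[u]$ gives
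$$\#O\ge3^{l+1}\cdot3^{(l-2)(l+3)/2}=3^{(l-1)(l+4)/2}.$$

If $\Lambda(w)$ is Lagrangian, it has at least $3^{l(l-1)/2}$ images. Under the stabilizer of $\Lambda(w)$, the images of $[u]$ span $R_{l-1}^-$, so there are at least $3^{l-2}$ of them. For each of these choices $H$ supplies $3^l$ second components. The product of the three numbers is again $3^{(l-1)(l+4)/2}$. ∎

Proposition 1 gives $\mu(n)\ge s_m$ for every $n$. Proposition 2 with $l=5$ gives
$$\mu(121)\ge3^{18}=387\,420\,489>s_6 .$$
This proves the lower bounds of Theorem 2.

## 4. The upper bound

As in [Col], we reduce the problem to almost simple groups. Throughout, $m=\lfloor\log_2n\rfloor$, and simple groups are named as in [At].

### 4.1. A comparison function

Define a nondecreasing function $\psi$ by $\psi(2)=6$, $\psi(3)=12$, $\psi(6)=\psi(7)=630$, and otherwise
$$\psi(n)=\begin{cases}n^{7/2},&4\le n\le71,\\ 2.5\cdot10^7,&72\le n\le127,\\ 2^{m(m+1)/2},&n\ge128.\end{cases}$$
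It satisfies
$$\psi(n)\ge n^{7/2}\quad(n\ge8), \tag{4}$$
$$\psi(n)\ge2^{m(m+1)/2}\geq2^{x(x-1)/2},\qquad x=\log_2n. \tag{5}$$
Put $b_0(n)=\max(n\psi(n),s_m)$ and
$$b(n)=\max\{b_0(n_1)\cdots b_0(n_r):\ r\geq0,\ n_i\ge2,\ n_1\cdots n_r\le n\}.$$
Then $b$ is nondecreasing, $b(n)\ge n$, and $b(n_1)b(n_2)\le b(n_1n_2)$.

**Lemma 2.** *One has $b(n)\le n^5$ for $n<128$, and $b(n)=s_m$ for $n\ge128$.*

*Proof.* Let $B(n)=\max(n^5,s_m)$. We have $s_m\le2^{5m}$ for $m\le6$, and $s_m>2^{(m+1)(m+2)/2}$ for $m\ge3$. It follows that $b_0\le B$, that $B(n)=n^5$ for $n<128$, and that $B(n)=s_m$ for $n\ge256$.

If $m_2\ge7$ and $m_1=\lfloor\log_2n_1\rfloor\ge1$, then
$$s_{m_1+m_2}/s_{m_2}\ge\max(s_{m_1},2^{9m_1})\ge B(n_1).$$
Hence $B(n_1)B(n_2)\le B(n_1n_2)$ for all $n_1,n_2$, and so $b\le B$.

It remains to bound $\prod b_0(n_i)$ by $s_7$ when $\prod n_i\le255$. This is clear if there is only one factor, so suppose there are at least two.

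If some $n_i\ge64$, the only other factor is $2$ or $3$. The product is then at most
$$\max(12\cdot127,\ 36\cdot85)\cdot2.5\cdot10^7<s_7 .$$

Otherwise $b_0(n_i)\le n_i^{9/2}$, except that $b_0(6)=3780<1.2\cdot6^{9/2}$. With at most one factor equal to $6$, the product is at most $1.2\cdot255^{9/2}<8.11\cdot10^{10}<s_7$. With two such factors it is at most $3780^2\,b(7)=3780^2\cdot4410<s_7$. ∎

The upper bounds of Theorem 2 now follow from the next statement.

**Proposition 3.** *If $\Gamma\subset PGL(W)$ is finite and $\dim W=n$, then $\mu(\Gamma)\le b(n)$.*

The proof is by induction on $n$ and occupies the rest of this section. The classical bounds $\mu(2)\le12$ and $\mu(3)\le36$ [Kov, SU] allow us to assume $n\ge4$.

For a subgroup $K\subset\Gamma$ which preserves a nonzero subspace, $\mu(\Gamma)$ is at most $[\Gamma:K]$ times the length of any $K$-orbit of lines in that subspace. We use this repeatedly. We write $n_p$ for the $p$-part of $n$, and $n_{p'}=n/n_p$.

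**Lemma 3.** *For every prime $p$, $\mu(\Gamma)\le n_p\,|\Gamma|_{p'}$. In particular, Proposition 3 holds if $|\Gamma|_{p'}\le\psi(n)$.*

*Proof.* The preimage in $SL(W)$ of a Sylow $p$-subgroup is nilpotent. Its irreducible constituents are therefore monomial, and their degrees are powers of $p$. The smallest of these degrees divides $n$. So the Sylow subgroup has an orbit of at most $n_p$ lines. ∎

### 4.2. Reduction to almost simple groups

If $W$ is reducible, apply induction. If it is induced from a subgroup of index $r>1$, then $\mu(\Gamma)\le r\,b(n/r)\le b(n)$. We may thus assume that $W$ is primitive.

Let $N$ be a minimal normal subgroup of $\Gamma$, and $\widetilde N$ its preimage in $SL(W)$. By Clifford's theorem $W=W_1\otimes W_2$, where $\widetilde N$ is irreducible on $W_1$, $\dim W_1>1$, and $\Gamma$ acts projectively on both factors. If $\dim W_2>1$, decomposable tensors give
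$$\mu(\Gamma)\le b(\dim W_1)\,b(\dim W_2)\le b(n).$$
So we may assume that $\widetilde N$ is irreducible.

Suppose that $N$ is an elementary abelian $\ell$-group. The commutator is then a nondegenerate alternating form on $N$, $|N|=\ell^{2a}$ and $n=\ell^a$. Each Lagrangian subspace of $N$ has exactly $n$ common eigenlines, and $\Gamma$ permutes all these lines. Hence
$$\mu(\Gamma)\le n\prod_{i=1}^a(\ell^i+1).$$
For $\ell=2$ this is $s_m$. For odd $\ell$ it is at most $n\psi(n)$. This is clear for $a=1$, and for $a\ge2$ it is the numerical inequality checked for the fourth row of Table 1 below.

Otherwise $N=T^r$ with $T$ nonabelian simple. Then $W=W_1\otimes\dots\otimes W_r$, and $\Gamma$ permutes the factors transitively. If $r>1$, induction gives an orbit in $\bigsqcup\mathbb P(W_i)$ with at most $b(\dim W_1)$ points in each component. Their tensor products give $\mu(\Gamma)\le b(\dim W_1)^r\le b(n)$.

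We are left with $T\subset\Gamma\subset\operatorname{Aut}T$, where $W$ is an irreducible representation of a perfect central extension of $T$.

### 4.3. The alternating case

Let $T=A_r$ with $r\ge10$, so that $\Gamma\subset\mathfrak S_r$.

**Lemma 4.** *Let $\lambda$ be a partition of $r$, let $f^\lambda$ be the number of its standard tableaux, and put $j=r-\max(\lambda_1,\lambda_1')$. Then $f^\lambda\ge2^{j-1}$.*

*Proof.* Removing a corner lowers $j$ by at most one. If $\lambda$ has two corners, the branching rule and induction give the result.

Otherwise we may take $\lambda=(a^h)$ with $a\ge h\ge2$, the case $j=0$ being trivial. Then $j=a(h-1)$. Filling the antidiagonals one after another gives
$$f^\lambda\ge\big(1!\,2!\cdots(h-1)!\big)^2(h!)^{a-h+1}.$$
This is at least $2^{j-1}$ for $(h,a)=(2,2),(3,4),(4,4)$. The inequalities $h!\ge2^{h-1}$ and $h!\,(h+1)!\ge4^h$ (the latter for $h\ge4$) extend this to all cases except $(3,3)$, where $f^\lambda=42$. ∎

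*Linear representations.* Suppose that $W$ is a constituent of the restriction to $A_r$ of a Specht module $S^\lambda$. We may assume $\lambda_1\ge\lambda_1'$. We have $f^\lambda\le2n$ and $n\ge r-1$.

The Young subgroup $\mathfrak S_\lambda$ fixes a nonzero vector of $S^\lambda$. If $S^\lambda$ splits over $A_r$, then $\Gamma=A_r$, and this vector has nonzero components in both halves because $\mathfrak S_\lambda$ contains an odd permutation. In all cases $\mu(\Gamma)\le[\mathfrak S_r:\mathfrak S_\lambda]$.

For $j\le4$ this index is at most $r!/(r-4)!\le n^4\le b(n)$.

Let $j\ge5$. A hook length is at most $(\text{arm}+1)(\text{leg}+1)$, so the hook formula gives
$$[\mathfrak S_r:\mathfrak S_\lambda]\le f^\lambda\prod_i\lambda_i'!\le2n\,(j+1)! .$$
Moreover $2(j+1)!\le\psi(2^{j-2})$. For $j=5$ this reads $1440\le8^{7/2}$, and the right side grows faster than the left. Since $n\ge2^{j-2}$ by Lemma 4, we get $\mu(\Gamma)\le n\psi(n)$.

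*Spin representations.* Put $h=\lfloor r/2\rfloor-1$ and $u_r=r!/3^{\lfloor r/3\rfloor}$. Either $W$ is a basic spin representation, of dimension $2^h$, or $n\ge2^{h+1}$. This follows from the main theorem of [KT] for $r\ge12$, and from [At] for $r=10,11$.

The group generated by $\lfloor r/3\rfloor$ disjoint $3$-cycles lifts to an abelian group, and so fixes a line. Thus $\mu(\Gamma)\le u_r$.

If $W$ is basic, its restriction to $2.A_9$ is a sum of basic representations of dimension $8$. In these, $2.A_9$ acts as a subgroup of the Weyl group of $E_8$ [At], so it has an orbit of at most $120$ lines. We apply this inside a common eigenspace of $\lfloor r/3\rfloor-3$ disjoint $3$-cycles on the other letters, and obtain
$$\mu(\Gamma)\le\frac{120\,r!}{|A_9|\,3^{\lfloor r/3\rfloor-3}}=\frac{u_r}{56}.$$

Since $u_r\le u_{2h+3}$, it suffices to verify that
$$u_{2h+3}\le\min\big(56\,b_0(2^h),\ b_0(2^{h+1})\big).$$
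For $h=4,\dots,8$ the left side is less than
$$1.5\cdot10^6,\quad 7.7\cdot10^7,\quad 5.4\cdot10^9,\quad 1.5\cdot10^{12},\quad 1.7\cdot10^{14}$$
respectively, and the inequality holds. For $h\ge9$ it follows by induction from $(2h+2)(2h+3)\le2(2^h+1)$.

### 4.4. Groups of Lie type

Let $T$ be of Lie type over $\mathbb F_q$, where $q=p^f$. We postpone to section 4.5 the groups isomorphic to alternating groups, the Tits group, and the groups in Table 3. We regard $L_3(2)$ as $L_2(7)$, and $U_4(2)$ as $PSp_4(3)$. The remaining classical groups have Schur multiplier of order prime to $p$ [KL, §5.1].

For these we adapt the weight argument of Landazuri and Seitz [LS].

**Lemma 5.** *Suppose that $p$ does not divide the order of the multiplier of $T$. Let $Q\ne1$ be an abelian normal $p$-subgroup of a parabolic subgroup $P\subset T$. Assume that $[\Gamma:N_\Gamma(Q)]\le J$, and that every $P$-orbit of nontrivial characters of $Q$ has length at least $\rho\ge2$. If $J\le\psi(\rho)$, then $\mu(\Gamma)\le b(n)$.*

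*Proof.* The group $Q$ lifts uniquely to a $p$-subgroup of the covering group of $T$, and $N_\Gamma(Q)$ permutes its weight spaces. A nontrivial weight has an orbit of some length $r\ge\rho$. Its weight space has dimension at most $n/r$. By induction,
$$\mu(\Gamma)\le J\,r\,b(\lfloor n/r\rfloor)\le r\psi(r)\,b(\lfloor n/r\rfloor)\le b(n).\qquad∎$$

In the first three rows of Table 1, $P$ stabilizes a point (singular in the third row), and $Q$ is its unipotent radical. The characters of $Q$ are the linear functionals on a space of dimension $l-1$, or on an orthogonal space of dimension $2l-1$ or $N-2$.

In the last two rows, $P$ stabilizes a maximal isotropic subspace, and $Q$ is the centre of its unipotent radical. The characters of $Q$ are symmetric $l\times l$, respectively Hermitian $a\times a$, matrices. The shortest orbits consist of matrices of rank one.

The column $J$ allows for graph automorphisms.

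**Table 1.**

| $T$ | $J$ | $\rho$ |
|---|---|---|
| $L_l(q)$ | $q+1$ if $l=2$; $\ 2\frac{q^l-1}{q-1}$ if $l\ge3$ | $\frac{q-1}{\gcd(2,q-1)}$ if $l=2$; $\ q^{l-1}-1$ if $l\ge3$ |
| $Sp_{2l}(q)$, $q$ even, $l\ge2$ | $2\frac{q^{2l}-1}{q-1}$ | $\frac12q^{l-1}(q^{l-1}-1)$ |
| $P\Omega^\epsilon_N(q)$, $N\ge7$, $q$ odd if $N$ is odd | $6q^{N-1}$ | $q^{N-4}$ |
| $PSp_{2l}(q)$, $q$ odd, $l\ge2$ | $\prod_{i=1}^l(q^i+1)$ | $\frac12(q^l-1)$ |
| $U_{2a}(q)$, $U_{2a+1}(q)$, $a\ge2$ | $\prod_{i=1}^a(q^{2i+1}+1)$ | $\frac{q^{2a}-1}{q+1}$ |

We check that $J\le\psi(\rho)$.

In the first three rows $J\le\rho^3\le\psi(\rho)$, except for $L_2(7)$, where $J=8\le\psi(3)$.

In the fourth row, $J<2q^{l(l+1)/2}$ and $\log_2\rho\ge l\log_2q-1.2$. Inequality (4) settles $q\ge5$, $l\le3$. Inequality (5) settles $q\ge5$, $l\ge4$, and also $q=3$, $l\ge8$. For $q=3$ and $l=2,\dots,7$ we compare directly:

| $\rho$ | 4 | 13 | 40 | 121 | 364 | 1093 |
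|---|---|---|---|---|---|---|
| $J$ | 40 | 1120 | 91840 | 22408960 | $<1.7\cdot10^{10}$ | $<3.6\cdot10^{13}$ |
| $\psi(\rho)\ge$ | 128 | 7921 | 404771 | $2.5\cdot10^7$ | $2^{36}$ | $2^{55}$ |

In the fifth row, $J<\frac54q^{a^2+2a}$. For $q\ge3$ we have $\rho\ge0.74\,q^{2a-1}$, and we use (4) if $a\le3$ and (5) if $a\ge4$. For $q=2$ and $a\ge5$, (5) gives $\psi(\rho)\ge2^{(a-1)(2a-1)}\ge J$. For $q=2$ and $a=3,4$ we have $38313\le\psi(21)$ and $19654569\le\psi(85)$. The case $q=a=2$ has been set aside.

For the other families we use Lemma 3. Table 2 gives lower bounds $e$ for $n$, taken from [LS, Lü], and upper bounds $g$ for $|\operatorname{Aut}T|_{p'}$.

**Table 2.**

| $T$ | $e$ | $g$ |
|---|---|---|
| $U_3(q)$, $q\ge3$ | $q^2-q$ | $2fq^5$ |
| ${}^2B_2(q)$, $q\ge8$ | $(q-1)\sqrt{q/2}$ | $fq^3$ |
| ${}^2G_2(q)$, $q\ge27$ | $q^2-q$ | $fq^4$ |
| $G_2(q)$, $q\ge5$ | $q^3-q$ | $2fq^8$ |
| ${}^3D_4(q)$, $q\ge3$ | $q^5-q^3$ | $3fq^{16}$ |
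| ${}^2F_4(q)$, $q\ge8$ | $q^5$ | $fq^{14}$ |
| $F_4(q)$, $q\ge3$ | $q^7$ | $2fq^{28}$ |
| $E_6(q)$, ${}^2E_6(q)$ | $q^{10}$ | $2fq^{42}$ |
| $E_7(q)$ | $q^{16}$ | $fq^{70}$ |
| $E_8(q)$ | $q^{28}$ | $fq^{128}$ |

In each row $g\le\psi(e)$. For $U_3(3)$ this reads $486\le630$. Otherwise it follows from (4) in the first six rows and from (5) in the last four.

### 4.5. The remaining groups

Put $\omega=|\operatorname{Aut}T|_{2'}$. The orders, subgroups and character degrees below are from [At], and the degrees include those of all covering groups. For degrees up to $250$ see also [HM].

For $A_5$ and $A_6$ we have $\omega\le\psi(4)$. For each of the following groups $\omega\le\psi(e)$, where $e$ is the least degree, shown in brackets:

$A_8$ (7), ${}^2F_4(2)'$ (26), $M_{11}$ (10), $M_{12}$ (10), $J_1$ (56), $O'N$ (342), $Fi_{23}$ (782), $J_4$ (1333), $Ly$ (2480), $B$ (4371), $M$ (196883).

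Lemma 3 applies to all of them. The other groups are listed in Table 3. The last column gives a degree $e'$ with $\omega\le\psi(e')$, and the preceding column lists all degrees below $e'$.

**Table 3.**

| $T$ | $\omega$ | degrees below $e'$ | $e'$ |
|---|---|---|---|
| $A_7$ | 315 | **4** | 6 |
| $A_9$ | 2835 | **8** | 21 |
| $L_3(4)$ | 945 | 6 | 8 |
| $U_4(3)$ | 25515 | **6**, 15 | 20 |
| $U_5(2)$ | 13365 | 10, 11 | 44 |
| $U_6(2)$ | 841995 | 21, **22** | 56 |
| $Sp_6(2)$ | 2835 | 7, **8** | 15 |
| $\Omega_7(3)$ | 8955765 | **27** | 78 |
| $\Omega_8^+(2)$ | 127575 | **8**, 28 | 35 |
| $G_2(3)$ | 66339 | 14 | 27 |
| $G_2(4)$ | 61425 | **12** | 65 |
| ${}^3D_4(2)$ | 154791 | 26 | 52 |
| $F_4(2)$ | 197358525 | **52** | 833 |
| $M_{22}$ | 3465 | 10 | 21 |
| $M_{23}$ | 79695 | 22 | 45 |
| $M_{24}$ | 239085 | 23 | 45 |
| $J_2$ | 4725 | **6** | 14 |
| $J_3$ | 392445 | **18** | 85 |
| $HS$ | 86625 | 22 | 56 |
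| $McL$ | 7016625 | **22** | 126 |
| $Suz$ | 54729675 | **12**, 66, 78 | 143 |
| $Co_3$ | 484147125 | **23**, 253 | 275 |
| $Co_2$ | 161382375 | **23** | 253 |
| $Co_1$ | $<2\cdot10^{12}$ | **24**, 276, 299 | 1771 |
| $He$ | 3935925 | 51 | 153 |
| $Ru$ | 8906625 | **28** | 378 |
| $Fi_{22}$ | 492567075 | 78 | 351 |
| $Fi_{24}'$ | $<6\cdot10^{17}$ | **783** | 8671 |
| $HN$ | $<1.7\cdot10^{10}$ | 133 | 760 |
| $Th$ | $<2.8\cdot10^{12}$ | **248** | 4123 |

For each degree $n$ not in bold type, $n_2\,\omega\le b_0(n)$, and Lemma 3 applies again. It remains to treat the degrees in bold type.

For $J_2$ in degree $6$ we have $\Gamma=T$, because the outer automorphism interchanges the two characters. An involution with $315$ conjugates lifts to an element with eigenspaces of dimensions $2$ and $4$. Its centralizer preserves the first of them, so
$$\mu(\Gamma)\le315\cdot12=b_0(6).$$

In the other cases we exhibit a $T$-orbit of length at most some $c$ with $c\,|\operatorname{Out}T|\le b_0(n)$.

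The groups $Sp_6(2)$ and $\Omega_8^+(2)$ in degree $8$ permute the $120$ root lines of $E_8$. The groups $G_2(4)$ and $Suz$ in degree $12$ permute the $32760$ lines spanned by the minimal vectors of the complex Leech lattice, and $2\cdot32760<12^{9/2}$.

For the rest, Table 4 gives a subgroup $K\subset T$ of index $c$ which fixes a line.

**Table 4.**

| $T$ | $n$ | $K$ | $c$ |
|---|---|---|---|
| $A_7$ | 4 | $7{:}3$ | 120 |
| $A_9$ | 8 | Sylow $3$-subgroup | 2240 |
| $U_4(3)$ | 6 | $U_4(2)$ | 126 |
| $U_6(2)$ | 22 | $2^9{:}L_3(4)$ | 891 |
| $\Omega_7(3)$ | 27 | $L_4(3)$ | 756 |
| $F_4(2)$ | 52 | $Sp_8(2)$ | 69888 |
| $J_3$ | 18 | $L_2(16)$ | 12312 |
| $McL$ | 22 | $U_4(3)$ | 275 |
| $Co_3$ | 23 | $McL$ | 552 |
| $Co_2$ | 23 | $U_6(2)$ | 4600 |
| $Co_1$ | 24 | $Co_2$ | 98280 |
| $Ru$ | 28 | ${}^2F_4(2)'$ | 8120 |
| $Fi_{24}'$ | 783 | $Fi_{23}$ | 306936 |
| $Th$ | 248 | $U_3(8)$ | 16452072000 |

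For $U_4(3)$, the lines are the $126$ root lines of Mitchell's reflection group. For $U_6(2)$, the character of degree $22$ occurs in the permutation character of degree $891$.

In every other row, $n$ is not a sum of irreducible degrees greater than $1$ of the preimage of $K$ in the covering group acting on $W$. This forces a constituent of degree $1$. For example, $248$ is not a sum of the degrees $56$, $57$ and $133$ of $U_3(8)$.

Proposition 3, and with it Theorem 2, is proved. ∎

## 5. Abelian integrals related to the Lotka–Volterra system

We end with a family of Picard–Fuchs equations for which no reduction occurs. Let $F=(xy)^p(1-x-y)$, and let $X_t$ be the smooth compactification of a regular fibre $F^{-1}(t)$. The following statement was conjectured in [Gav] and proved there for $p=2$.

**Theorem 3.** *For every $p\ge1$, the monodromy group of $F$ on $H_1(X_t,\mathbb C)$ is Zariski dense in $Sp(2p,\mathbb C)$.*

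*Proof.* In the variables $u=xy$ and $w=u^p(x-y)$, the curve $X_t$ is the hyperelliptic curve
$$w^2=(u^p-t)^2-4u^{2p+1}.$$
Its finite branch points are the squares of the $2p+1$ roots of $v^{2p}(1-2v)=t$. For $t\neq0$, distinct roots have distinct squares.

The monodromy permutes the roots transitively, and a loop around $t=0$ acts as a $2p$-cycle. So the action is doubly transitive. At the other critical value exactly two roots merge, and the local monodromy on $H_1(X_t)$ is the transvection along a vanishing cycle $\gamma$.

We use the classical identification of $H_1(X_t,\mathbb F_2)$ with the space of even sets of finite branch points. The class of $\gamma$ is a pair. By double transitivity, the orbit of $\gamma$ contains cycles $\gamma_1,\dots,\gamma_{2p}$ with $\gamma_i\equiv\{i,i+1\}$. They form a basis of $H_1(X_t,\mathbb C)$, and each intersection number $\langle\gamma_i,\gamma_{i+1}\rangle$ is odd.

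Identify $\mathfrak{sp}_{2p}$ with $\operatorname{Sym}^2H_1(X_t,\mathbb C)$. The Lie algebra $\mathfrak g$ of the Zariski closure contains every $\gamma_i^2$. Suppose that $\operatorname{Sym}^2U_i\subset\mathfrak g$, where $U_i=\operatorname{Span}(\gamma_1,\dots,\gamma_i)$.

For $\delta\in U_i$, the bracket $[\gamma_{i+1}^2,\delta^2]$ is a nonzero constant times $\langle\gamma_{i+1},\delta\rangle\,\gamma_{i+1}\delta$. The vectors $\delta$ with $\langle\gamma_{i+1},\delta\rangle\ne0$ span $U_i$. Hence $\operatorname{Sym}^2U_{i+1}\subset\mathfrak g$, and by induction $\mathfrak g=\mathfrak{sp}_{2p}$. ∎

**Corollary 2.** *The integral of a polynomial one-form over the ovals of $F$ either vanishes identically or has a minimal annihilator of order $2p$, with coefficients in $\mathbb C(t)$.*

*Proof.* By the computation in [Gav] and the Picard–Lefschetz formula, the orbit of the oval $\gamma$ spans a subspace of dimension $2p$ in $H_1(F^{-1}(t),\mathbb C)$. This subspace maps onto $H_1(X_t,\mathbb C)$, hence isomorphically. So the branches of a nonzero integral span a copy of the standard representation of the connected group $Sp(2p,\mathbb C)$. Now apply [BG, Theorem 1] and (3). ∎
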